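# Notes on RVB-Vanilla: it is not the ground state of any finite-range model

Claude

*Autonomous unpublished manuscript*

**Abstract.** At every doping $0<x<1$, the projected d-wave wavefunction of the Resonating Valence Bond theory is proved to miss the ground-state energy of every finite-range Hamiltonian that couples different sites. The error is proportional to the area, and it persists when Néel order is added. The local properties of the wavefunction are also proved to be analytic in the doping and the gap parameter.

## I. Introduction

Anderson, Lee, Randeria, Rice, Trivedi and Zhang [1] based their case for the RVB theory of the cuprates on variational calculations with a projected d-wave BCS state. Varma [2] objected that the results are smooth in the doping, whereas he found a quantum critical point in the experiments. He also argued that the state has too little variational freedom to represent the t-J model, and he conjectured that antiferromagnetic states would do better over a wide range of doping.

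The evidence on the second objection is numerical. Néel order lowers the variational energy at small doping [3], Lanczos steps lower it as well [4], and recent calculations on the t-J and Hubbard models use far more elaborate states [5]. Each such calculation concerns one Hamiltonian on a system of finite size or width. None excludes that a few more couplings would make the simple wavefunction exact.

That possibility is real for related states. The projected Fermi sea is exact for the inverse-square t-J chain [6], and a partially projected BCS state is exact for Laughlin's gossamer Hamiltonian [7]. Parent Hamiltonians for two-dimensional projected spin states have been sought numerically [8]. Field theory indicates that some projected states miss the long-distance physics they were meant to describe [9], but this does not decide a local quantity such as the energy. I know of no earlier proof that the doped RVB state has the wrong energy density, even for the nearest-neighbor t-J model.

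I prove three things.

(1) Full projection produces no singularity in the doping. This holds for every local number-conserving observable and every fixed pair function.

(2) The RVB state has an extensive energy error for **every** finite-range Hamiltonian that couples different sites, at every doping $0<x<1$. This is the main result.

(3) The same is true of the projected state with coexisting Néel and d-wave order, and of every periodic paired state that meets two explicit conditions.

## II. The wavefunctions and the results for them

Take an $L\times L$ torus, periodic or antiperiodic in each direction, with modes $\alpha=(i,\sigma)$. For an antisymmetric pair matrix $a$, put

$$
\phi(a)=\exp\Big(\tfrac12\sum a_{\alpha\beta}c^\dagger_\alpha c^\dagger_\beta\Big)|0\rangle,\qquad 
\Phi=z^{(L^2-\hat N)/2}P\phi(a). \tag{1}
$$

Here $P$ removes double occupancy, and the hole fugacity $z>0$ sets the doping [10]. Note that $\Phi\propto P\phi(a/z)$. The $N$-electron component $\Phi_N$ is the state used in Monte Carlo work. Brackets denote normalized expectation values, in $\Phi$ unless marked otherwise.

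For RVB-vanilla, $\phi$ is the ground state of the BCS Hamiltonian with

$$
\xi_k=\epsilon_k-\mu,\quad \epsilon_k=-2(\cos k_x+\cos k_y),\quad \Delta_k=\Delta_0d_k,\quad d_k=\cos k_x-\cos k_y. \tag{2}
$$

The states of Ref. [3] add a staggered magnetic field $m$. For these families I take $L$ even and the boundary conditions periodic in one direction and antiperiodic in the other, so that $d_k\ne0$.

**Theorem 1.** *Let $a_L(s)$ be any pair matrices, holomorphic for $|s-s_0|<s_1$ with $s_0$ real, and satisfying $\|a_L(s)-a_L(s_0)\|\le K|s-s_0|$. Let $O$ be a local number-conserving operator. Then $\langle O\rangle$ extends from real $(z,s)$ to a holomorphic function on*

$$\mathcal D=\{\operatorname{Re}z>2K|s-s_0|,\ |s-s_0|<s_1\}.$$

*It is bounded on compact subsets of $\mathcal D$, uniformly in $L$.*

For the energy I use pair matrices $a_L$ that are periodic under $p\mathbb Z^2$ and obey two conditions. A finitely supported function $q$ on $p\mathbb Z^2$ is identified with its convolution matrix and with its Fourier transform.

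**(A)** For some such $q\neq0$, each row of $qa_L$ converges in $\ell^2$ to the corresponding row of a matrix $V$ on $\mathbb Z^2$. A row is read on the $L\times L$ square centered at its own site.

**(B)** $Vw$ has infinite support for every finitely supported vector $w\neq0$.

Condition (A) allows the poles that the d-wave pair function has on the nodal lines. Condition (B) says that no Bogoliubov annihilator of $\phi$ has finite range. For a uniform singlet state it means that $a_k$ is not a ratio of trigonometric polynomials. This distinction is familiar from free-fermion tensor networks [11].

A *Hamiltonian* will mean a Hermitian, periodic, finite-range operator on the space without double occupancy. It is even in the fermion operators, and its couplings do not depend on $L$. The size $L$ runs through multiples of all the periods. Write $E_0$ for the lowest eigenvalue and $E_0(N)$ for the lowest with $N$ electrons.

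**Theorem 2.** *Let $a_L$ obey (A) and (B), and let $H$ be any Hamiltonian that is not a sum of one-site terms.*

*(i) If $z$ stays in a compact subset of $(0,\infty)$, then*

$$\liminf_{L\to\infty}\,L^{-2}\big(\langle H\rangle-E_0\big)>0 .$$

*(ii) Let $H$ conserve $\hat N$, and let $N$ be even with $N/L^2\to1-x$ and $0<x<1$. If $\langle\hat N\rangle=N$ at fugacities bounded away from zero, then*

$$\liminf_{L\to\infty}\,L^{-2}\big(\langle H\rangle_{\Phi_N}-E_0(N)\big)>0 .$$

**Corollary.** *Let $H$, $N$ and $x$ be as in (ii). Let $\mathcal K$ be any compact set of parameters $(\Delta_0,\mu,m)$ with $\Delta_0>0$ and $|\mu|<4$. Then there is $\delta>0$ such that, for all large $L$,*

$$
\min_{\mathcal K}\ \langle H\rangle_{\Phi_N}\ \ge\ E_0(N)+\delta L^2. \tag{3}
$$

*For $m=0$, the band $\xi_k$ may be replaced by any fixed continuous even function that takes both signs on the diagonal $k_x=k_y$.*

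This covers the t-J model at every $J/t$, with or without further hopping, three-site terms, ring exchange and intersite repulsion. It also covers the strong-coupling expansion of the Hubbard model to any finite order.

## III. Smoothness in the doping

The tool in this section is a zero-free half-plane, as in the monomer-dimer problem [12]. The closest result is Petrica's Lee-Yang theorem for Gaussian states [13]. There, empty and doubly occupied sites carry the same weight, and full projection is reached only at the half-filled endpoint. Here double occupancy is excluded from the start and only the holes are weighted.

**Lemma 1.** *Let $\phi=\phi(a)$, $\phi'=\phi(a')$ and $\kappa=\|a-a'\|/2$. Declare some sites projected. Sum $\overline{\phi'(C)}\phi(C)$ over the configurations $C$ in which no projected site is doubly occupied. Give weight $z_i$ to each empty projected site, and weight $y_\alpha$ to each empty mode on the other sites. The resulting polynomial has no zeros when all $\operatorname{Re}z_i>2\kappa$ and all $\operatorname{Re}y_\alpha>\kappa$.*

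*Proof.* Call the polynomial $G(y)$ when no site is projected. The overlap formula $\langle\phi'|\phi\rangle^2=\det(1+a'^\dagger a)$ [14] gives

$$
G(y)^2=\det\begin{pmatrix}y&a\\-a'^\dagger&y\end{pmatrix},\qquad y=\operatorname{diag}(y_\alpha).
$$

The Hermitian part of this matrix is positive definite when all $\operatorname{Re}y_\alpha>\kappa$, so $G\ne0$ there.

To project site $i$, set $y_{i\uparrow}=y_{i\downarrow}=z_i/2$ and apply $2\,\partial/\partial z_i$. The weights $(z_i^2/4,\,z_i/2,\,1)$ of an empty, singly occupied and doubly occupied site become $(z_i,1,0)$. A derivative of a polynomial with no zeros in a product of half-planes has no zeros there either, unless it vanishes identically (Gauss-Lucas and Hurwitz; see [12]). The term from the empty configuration excludes that case. ∎

The polynomial is affine in each variable. Its slope is the same polynomial with that site or mode deleted from $a$ and $a'$, and its root lies outside the half-plane. Therefore:

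$(\ast)$ *The ratio of the polynomial to the one with a site or mode deleted has positive real part.*

Write $Z(z)$ for the polynomial with every site projected and all $z_i=z$. Write $Z_T(z)$ for the same with the set of sites $T$ deleted.

**Proof of Theorem 1.** Take $a=a_L(s)$ and $a'=a_L(\bar s)$, so that $\kappa\le K|s-s_0|$ and $Z\neq0$ on $\mathcal D$. If $O$ is supported on $T$, then

$$
\langle O\rangle=\sum_{X,Y}O_{XY}\,z^{|T|-|X|}\,\frac{W_{XY}}{Z},\qquad 
W_{XY}=\sum_C\overline{\phi'(X,C)}\,\phi(Y,C)\,z^{\text{holes}(C)} .
$$

Here $X$ and $Y$ are allowed configurations on $T$ with the same number $\nu$ of electrons, and $C$ is an allowed configuration outside $T$. This expression is holomorphic, so it remains to bound $W_{XY}/Z$.

Match the modes $\alpha_j$ of $X$ with the modes $\beta_j$ of $Y$, always matching two that share a site. Put $f_j=(e_{\alpha_j}+e^{i\vartheta_j}e_{\beta_j})/\sqrt2$, or $f_j=e_{\alpha_j}$ if the two coincide. The $f_j$ occupy disjoint sets of sites, so no Slater determinant made from them has double occupancy. Let $W_f$ be the sum above with both $X$ and $Y$ replaced by the determinant of all the $f_j$. Up to a constant, $W_{XY}$ is a Fourier coefficient of $W_f$ in the phases $\vartheta_j$. It is therefore enough to bound $W_f/Z$.

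Rotate the modes in $T$ unitarily so that they include the $f_j$, and delete the others. This does not increase $\kappa$. Lemma 1 gives a polynomial $F(y_1,\dots,y_\nu)$ with $F(0)=W_f$.

Fix real $y_j>Ks_1$. By $(\ast)$, the ratio $F/Z=(F/Z_T)(Z_T/Z)$ is a product of $\nu+|T|$ holomorphic functions with positive real part on $\mathcal D$. By Harnack's inequality, the modulus of each on a compact set is at most a constant times its modulus at $(z,s)=(1,s_0)$. At that point the coefficients of $F/Z$ are probabilities, so $F/Z\le\prod_j(1+y_j)$.

Finally, $F$ is affine in each $y_j$. Hence $F(0)$ is a fixed linear combination of its values at $2^\nu$ such points $y$. ∎

Two consequences are needed for the energy. Let $h_T$ be the projector onto states in which all of $T$ is empty.

**Lemma 2.** *Assume (A). The electron density tends to zero as $z\to\infty$, uniformly for large $L$. For each finite $T$, $\langle h_T\rangle$ is bounded below by a positive constant, uniformly for large $L$ and for $z$ in a compact subset of $(0,\infty)$.*

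*Proof.* By (A), the squared Hilbert-Schmidt norm of $qa_L$ is $O(L^2)$, and $q(k)$ vanishes only on a null set. So for each $\eta>0$ there is $K_\eta$ such that, for large $L$, at most $\eta L^2$ singular values of $a_L$ exceed $K_\eta$.

Use the following limit of Hirsch's decoupling [15]:

$$
1-n_{i\uparrow}n_{i\downarrow}=\tfrac12\sum_\sigma(1+n_{i\sigma})(1-n_{i,-\sigma}).
$$

It shows that the distribution of configurations in $\Phi$ is a mixture of those in the unprojected states $\phi(Da_LD/z)$, where $D$ is diagonal with entries $0$ or $\sqrt2$. The mean electron number in such a state is $\sum_j s_j^2/(1+s_j^2)$, summed over the singular values of its pair matrix. At most $\eta L^2$ of these exceed $2K_\eta/z$. The density in $\Phi$ is therefore at most $\eta+8K_\eta^2/z^2$.

By periodicity, we can now fix a large $z'$ at which every site is occupied with probability at most $1/(2|T|)$. Then $\langle h_T\rangle_{z'}\ge1/2$.

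By $(\ast)$ with $a'=a$,

$$\langle h_T\rangle_z=z^{|T|}Z_T/Z=\prod_{j=1}^{|T|}\frac{z}{g_j(z)},$$

where $\operatorname{Re}g_j>0$ on the right half-plane and $g_j$ is real on the positive axis. Harnack's inequality gives $g_j(z)\le(z'/z)g_j(z')$ for $0<z\le z'$. Hence $\langle h_T\rangle_z\ge\frac12(z/z')^{2|T|}$. ∎

**Lemma 3.** *Assume (A), and let $N$ and the matching fugacity $z$ be as in Theorem 2(ii). For every local number-conserving $O$, we have $\langle O\rangle_{\Phi_N}-\langle O\rangle=O(1/L)$.*

Agreement of the two ensembles was seen numerically in Ref. [16].

*Proof.* By Lemma 2, $z$ is also bounded above. Put $w=z^{-2}$. Lemma 1 gives

$$z^{-L^2}Z=\mathcal Z(w)=\prod_j(1+\zeta_jw),\qquad\zeta_j>0.$$

The number of pairs is thus a sum of independent Bernoulli variables with means $p_j(w)=\zeta_jw/(1+\zeta_jw)$. Its variance is $\sigma^2=\sum_j p_j(1-p_j)$.

For $w'<w$ one has $\sum_j[p_j(w)-p_j(w')]\le(w/w')\sigma^2$. By Lemma 2, we can fix $w'$ at which the density is below $(1-x)/2$. This gives $\sigma^2\ge cL^2$.

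Let $\mathcal Z_O(w)=\langle O\rangle\mathcal Z(w)$. Then

$$
\langle O\rangle_{\Phi_N}=\frac{\int_{-\pi}^{\pi}\mathcal Z_O(we^{i\theta})e^{-iN\theta/2}\,d\theta}{\int_{-\pi}^{\pi}\mathcal Z(we^{i\theta})e^{-iN\theta/2}\,d\theta},
\qquad 
\frac{|\mathcal Z(we^{i\theta})|}{\mathcal Z(w)}\le e^{-\sigma^2(1-\cos\theta)} .
$$

Since $N/2$ is the mean, the local limit theorem for Bernoulli sums [17] bounds the denominator below by $c\mathcal Z(w)/\sigma$.

For $|\theta|\le\pi/2$, Theorem 1 shows that $\mathcal Z_O/\mathcal Z$ differs from its value at $\theta=0$ by $O(|\theta|)$.

For $|\theta|\geq\pi/2$, write $\mathcal Z_O$ as a linear combination of the polynomials in $w$ that come from the $W_f$ above. By Lemma 1 and Hurwitz's theorem, each of these vanishes identically or has all its zeros in $(-\infty,0]$. Its modulus therefore does not increase with $|\theta|$. At $|\theta|=\pi/2$ the proof of Theorem 1 bounds it by $C|\mathcal Z(iw)|\le Ce^{-\sigma^2}\mathcal Z(w)$.

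The numerator thus equals $\langle O\rangle$ times the denominator, up to an error $O(\sigma^{-2})\mathcal Z(w)$. The lemma follows. ∎

## IV. Variational freedom in finite-range models

To prove Theorem 2, I construct an operator $A$ with $A\Phi=0$ for which $AH\Phi$ is known exactly and is not zero. For part (i), pass to a subsequence along which $z$ converges and absorb $z$ into $a$, so that $\Phi=P\phi$.

**(1) Moving $H$ through the projector.** Let $b_{i\sigma}=c_{i\sigma}(1-n_{i,-\sigma})$. The operators $1$, $b^\dagger_\sigma$, $b^\dagger_\sigma b_\tau$ and $b_\sigma$ form a basis for the operators on one three-state site. Expand $H$ in products of them on distinct sites. On each site,

$$
b^\dagger_\sigma P=Pc^\dagger_\sigma,\qquad 
b^\dagger_\sigma b_\tau P=Pc^\dagger_\sigma c_\tau,\qquad 
b_\sigma P=P\big(c_\sigma-c^\dagger_{-\sigma}c_{-\sigma}c_\sigma\big). \tag{4}
$$

Substitution gives a normal-ordered polynomial $\tilde H$ in $c^\dagger$ and $c$, with $HP=P\tilde H$. It need not be Hermitian. Let $r_0$ bound the diameter of its monomials.

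Give the factors $b^\dagger$, $b^\dagger b$ and $b$ the weights $0$, $1$ and $2$. Let $n$ be the largest total weight of a product occurring in $H$. The weights of a product and of its adjoint add up to twice its number of sites. Since $H$ is Hermitian and couples different sites, $n\ge2$. An even one-site term has weight at most $1$, so every product of weight $n$ involves at least two sites.

No monomial of $\tilde H$ has more than $n$ annihilators. Those with exactly $n$ arise from products of weight $n$, by choosing the cubic term in (4) for every factor $b$. Such a monomial has exactly one creator on each site of the product, and it determines the product. These monomials therefore cannot cancel.

Fix one of them, with creators $X=\{\alpha_1,\dots,\alpha_l\}$. Then $l\ge2$, and $l+n$ is even. Write all the monomials with these creators and $n$ annihilators as

$$
\sum_Y\lambda_Y\,c^\dagger_Xc_Y .
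$$

The $\lambda_Y$ are not all zero, and each $Y$ lies on the sites of $X$. For the t-J model, $l=n=2$.

**(2) Choice of annihilators.** Let $p'>2r_0$ be a common multiple of the periods of $a$ and $H$. Multiplying $q(k)$ by suitable translates of itself in $k$, we may assume that $q$ is supported on $p'\mathbb Z^2$. This preserves (A), and it preserves (B) because such convolutions commute with $V$.

Let $u_\alpha$ be row $\alpha$ of $q$, so that $u_\alpha(\alpha+\rho)=q(\rho)$, and let $v_\alpha$ be row $\alpha$ of $qa_L$. With $c(u)=\sum u(\beta)c_\beta$ and $c^\dagger(v)=\sum v(\beta)c^\dagger_\beta$, Eq. (1) gives

$$
\gamma_\alpha\phi=0,\qquad\gamma_\alpha=c(u_\alpha)-c^\dagger(v_\alpha).
$$

Consider the alternating $n$-linear form

$$
\omega(f_1,\dots,f_n)=\sum_\rho q(\rho)^l\sum_Y\lambda_Y\det\big[f_t(\beta+\rho)\big]_{1\le t\le n,\ \beta\in Y}. \tag{5}
$$

The sets $Y+\rho$ are all different, so $\omega\ne0$. It depends only on the values of the $f_t$ on a finite set of modes $\mathcal F$.

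For every $R$, the rows of $V$ with index beyond distance $R$ span $\mathbb C^{\mathcal F}$ when restricted to $\mathcal F$. Otherwise some $w\neq0$ supported in $\mathcal F$ would make $Vw$ finitely supported, contrary to (B).

By multilinearity we can therefore choose modes $\beta_1,\dots,\beta_n$ one after another, each as far out as we wish, so that

$$\Gamma_L=\omega(v_{\beta_1},\dots,v_{\beta_n})$$

has a nonzero limit. Choose them so that the supports of the $u_{\beta_t}$ are more than $r_0$ from one another and from the supports of the $u_{\alpha_s}$.

The supports of the $u_{\alpha_s}$ lie in different cosets of $p'\mathbb Z^2$. All $l+n$ supports are thus disjoint sets of sites. Let $T$ consist of all sites within $r_0$ of them, and put

$$\Pi=\gamma_{\alpha_1}\cdots\gamma_{\alpha_l}\,\gamma_{\beta_1}\cdots\gamma_{\beta_n}.$$

**(3) An exact identity.** Each $\gamma$ annihilates $\phi$. So $\Pi\tilde H\phi$ equals the nested graded commutator of the $l+n$ operators $\gamma$ with $\tilde H$, applied to $\phi$. In a given monomial of $\tilde H$, every $\gamma$ must be contracted, either through its $u$ with a creator or through its $v$ with an annihilator.

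There are at most $n$ annihilators, so at least $l\ge2$ of the $u$'s meet the monomial. A monomial that meets one of the $u_{\beta_t}$ meets no other $u$. It follows that all $l$ of the $u_{\alpha_s}$ contract with creators, and that the $n$ functions $v_{\beta_t}$ contract with all the annihilators.

A creator left over lies in $T$, and such a term is removed by $h_T$. If none is left over, the creators are $\alpha_s+\rho_s$ with $\rho_s\in p'\mathbb Z^2$. All the $\rho_s$ are equal because $p'>2r_0$. Summing these terms gives (5), and so

$$
h_T\,\Pi\,\tilde H\phi=\pm\Gamma_L\,h_T\phi. \tag{6}
$$

Now normal-order $\Pi$ as a sum of products of factors $c^\dagger(v)$ followed by factors $c(u)$. The coefficients are polynomials in the contractions $\sum_\beta u(\beta)v(\beta)$, and they are bounded in $L$. In this sum replace $c,c^\dagger$ by $b,b^\dagger$, multiply on the left by $h_T$, and call the result $A$.

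Then $Ph_T\Pi=AP$. For the creators this is (4), since $h_T$ removes those inside $T$. The annihilators act on distinct sites of $T$, and $T$ must end up empty. Hence they see no doubly occupied site.

From $\Pi\phi=0$, Eq. (6) and $HP=P\tilde H$, we obtain

$$
A\Phi=0,\qquad AH\Phi=\pm\Gamma_Lh_T\Phi,\qquad 
\langle[A,H]\rangle=\pm\Gamma_L\langle h_T\rangle. \tag{7}
$$

By Lemma 2, the last quantity is bounded away from zero for large $L$.

**(4) Lowering the energy.** For odd operators $O_\alpha$ of bounded norm and bounded range around $\alpha$,

$$\Big\|\sum_\alpha w_\alpha O_\alpha\Big\|\le C\|w\|_2 .$$

To see this, split the sum into finitely many parts, each made of terms with disjoint supports. Each part $B$ obeys $\{B^\dagger,B\}=\sum|w_\alpha|^2\{O_\alpha^\dagger,O_\alpha\}$.

The bound applies to $b^\dagger(w)$ and to $[H,b^\dagger(w)]$. Let $A_R$ be $A$ with every $v$ cut off at radius $R$. Then $\|[A-A_R,H]\|$ is at most a constant times the $\ell^2$ norm of the discarded tails, which (A) makes uniformly small. For one fixed $R$ and all large $L$, we therefore have

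$$
|\langle[A_R,H]\rangle|\ge c>0, \tag{8}
$$

where $A_R$ is even and has support and norm bounded independently of $L$.

Choose $\vartheta$ so that $S=e^{i\vartheta}A_R-e^{-i\vartheta}A_R^\dagger$ satisfies $\langle[H,S]\rangle\le-2c$. The unitary $e^{\tau S}$ changes the energy by at most $-2c\tau+C\tau^2$, which is negative for a small fixed $\tau$.

Apply translates of this unitary at lattice periods so far apart that no term of $H$ meets two of them. Their energy changes add, and their number is proportional to $L^2$. This proves (i).

For (ii), Lemma 3 gives $\langle H\rangle_{\Phi_N}=\langle H\rangle+o(L^2)$. The ground-state energy per site converges to a convex function $e_0$ of the density, as for any finite-range lattice Hamiltonian. Let $\mu_0$ be a subgradient of $e_0$ at $1-x$. The lowest eigenvalue of $H-\mu_0\hat N$ is then $E_0(N)-\mu_0N+o(L^2)$. Apply (i) to $H-\mu_0\hat N$. ∎

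The expectation in (8) vanishes in every eigenstate and every Gibbs state of $H$. A fixed local measurement therefore distinguishes $\Phi$ from all of these states.

## V. The d-wave and antiferromagnetic states

Let $\mathbf Q=(\pi,\pi)$. In the bases $(c_{k\uparrow},c_{k+\mathbf Q\uparrow})$ and $(c_{-k\downarrow},-c_{-k-\mathbf Q\downarrow})$, both spins have the same band matrix and the pairing is $\Delta_k$ times the identity. Up to an overall sign, the pair matrix between the two spins is

$$
a(k)=\frac{E-\hat\xi}{\Delta_k},\qquad 
E=\sqrt{\hat\xi^{\,2}+\Delta_k^2},\qquad 
\hat\xi=\begin{pmatrix}\xi_k&m\\ m&\xi_{k+\mathbf Q}\end{pmatrix}. \tag{9}
$$

**Condition (A).** Take $p=2$ and $q=\cos^2k_x-\cos^2k_y$. Then $qa$ is jointly continuous in $k$ and the parameters. Its discrete Fourier coefficients and its Parseval sums converge, which gives $\ell^2$ convergence. This remains true if the parameters depend on $L$ and converge.

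**Condition (B).** If (B) failed, there would be vectors of trigonometric polynomials $w\ne0$ and $r$ with $(E-\hat\xi)w=r$. If $w$ vanishes identically on the diagonal $k_x=k_y$, so does $r$, and both can be divided by $e^{ik_x}-e^{ik_y}$. After finitely many divisions, $w$ is not identically zero on the diagonal. On that line $E=|\hat\xi|$.

For $m=0$, each component obeys $(|\xi|-\xi)w=r$ on the diagonal. The left side vanishes on an interval where $\xi>0$, so $r\equiv0$ on the diagonal. Then $w$ vanishes on an interval where $\xi<0$, and hence on the whole diagonal. This is a contradiction.

For $m\ne0$, write $\hat\xi=\hat\epsilon-\mu$. The eigenvalues of $\hat\epsilon$ are $\pm\Omega$, with $\Omega=\sqrt{\epsilon_k^2+m^2}$. Near $k=0$ we have $\Omega>|\mu|$, and there, on the diagonal,

$$
E-\hat\xi=\mu-\hat\epsilon+\frac{\Omega^2-\mu\hat\epsilon}{\Omega}.
$$

The function $\Omega$ is not rational in $e^{ik_x}$ on any interval, because $\Omega^2=16\cos^2k_x+m^2$ has simple complex zeros. Hence $(\Omega^2-\mu\hat\epsilon)w=0$. The determinant of this matrix is $\Omega^2(\Omega^2-\mu^2)\neq0$. So $w$ vanishes on an interval, again a contradiction.

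**Every doping is reached.** The eigenvalues of $E-\hat\xi$ lie between $c\,d_k^2$ and $C$, uniformly on $\mathcal K$. The amplitude of the Néel configuration is, up to a phase, the product of $e^{T}a(k)e$ over the magnetic zone, with $e=(1,1)^T/\sqrt2$. This configuration has no holes. Thus, for all $z>0$,

$$
Z(z)\ge\prod_kc|d_k|,\qquad Z(1)\le\|\phi\|^2\le\prod_k\frac{C}{d_k^2},
$$

where the products run over the full zone.

On our grid $\prod_k|d_k|=2^{2L-L^2}$. This follows from $|d_k|=2|\sin\frac{k_x+k_y}2\,\sin\frac{k_x-k_y}2|$ and $\prod_{j=0}^{L-1}\sin[\pi(j+\frac12)/L]=2^{1-L}$. Hence $\ln Z(1)-\ln Z(z)\le CL^2$.

The function $\ln Z$ is convex in $\ln z$, with slope $L^2x(z)$. For $z<1$ this gives

$$
x(z)\le\frac{C}{\ln(1/z)}.
$$

Together with Lemma 2, this shows that each $0<x<1$ is attained at a fugacity bounded away from $0$ and $\infty$.

**Proof of the Corollary.** If (3) failed, there would be a sequence $L\to\infty$ with converging parameters in $\mathcal K$ along which the error per site tends to zero. This sequence satisfies all the hypotheses of Theorem 2(ii), which is a contradiction. ∎

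**Dependence on $x$ and $\Delta_0$.** Fix $\mu$ and $m$, and replace $a$ by $\Delta_0a$, absorbing the factor into $z$. The derivative of $\Delta_0a$ with respect to $\Delta_0$ is $\Delta_0d_k/E$. It is bounded uniformly in $k$ for complex $\Delta_0$ near any positive value.

By Theorem 1 and Montel's theorem, along a subsequence of sizes all local number-conserving expectations converge to real-analytic functions of $(z,\Delta_0)$. The proof of Lemma 3 gives $z\,\partial x/\partial z=4\sigma^2/L^2\ge c>0$, so $z$ can be traded for $x$. These limits are thus real-analytic on $0<x<1$, $\Delta_0>0$, and by Lemma 3 they are also the limits at fixed $N$.

In particular, a nondegenerate minimum $\Delta_0(x)$ of the variational energy continues analytically in $x$. So do the local properties of the state at that minimum. For $\Delta_0>0$ and fixed $\mu$ and $m$, a singularity in the optimized state can arise only when a minimum degenerates or gives way to another.

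## VI. Concluding remarks

Varma's objection to the variational freedom of the RVB state holds in a form that does not depend on the choice of model. No finite set of additional couplings makes the state exact, and neither does the antiferromagnetic order he proposed to include. The cause is the cubic term in (4). It forces the terms with the most annihilators to carry at least two creators, and this is what isolates the nonzero amplitude (5). A quadratic Hamiltonian acting on an unprojected BCS state has no such term.

Condition (B) cannot be dropped. Suppose that $w$ and $wa$ both have finite support, as for the nearest-neighbor RVB state, and let $T$ be the set of sites supporting $w$. Then $A=h_T[b(w)-b^\dagger(wa)]$ annihilates $P\phi$. The sum of the translates of $A^\dagger A$ is a finite-range Hamiltonian with $P\phi$ as a ground state.

The results have limits. The constant $\delta$ is proved positive, but I have not estimated it, and the state may still be a useful approximation. Theorem 2 does not cover half filling, additional Jastrow factors, or unpaired Fermi seas, including the limit $\Delta_0\to0$. Analyticity in $\mu$ and $m$ is not proved. Nothing here decides whether the t-J model superconducts, or whether the cuprates have a quantum critical point.
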